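# A stable Oka principle for analytic disks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a proper analytic subset of a connected complex manifold $M$, and let $W=M\setminus A$. Dharmasena and Poletsky proved that every element of $\pi_2(M,W)$ is a quotient of two analytic disks. We prove that, after stabilization, the space of analytic disks with boundary in $W$ is weakly homotopy equivalent to the space of continuous disks. Their theorem is the surjectivity of this map on $\pi_0$. We also give a presentation of their semigroup of analytic disks and answer their injectivity question negatively.

## 1. Introduction

Throughout, $M$ is a connected complex manifold, $A\subsetneq M$ is a closed analytic set, $W=M\setminus A$ and $w_0\in W$. Let $\mathcal R$ be the space of continuous maps $f:\overline{\mathbb D}\to M$ with $f(\partial\mathbb D)\subset W$ and $f(1)=w_0$. Then $\pi_k\mathcal R=\pi_{k+2}(M,W,w_0)$. Let $\mathcal A\subset\mathcal R$ consist of the maps holomorphic on $\mathbb D$.

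### Previous results

Dharmasena and Poletsky [DP] defined a product $\star$ on $\eta_1=\pi_0\mathcal A$ for which $\delta:\eta_1\to\pi_2(M,W,w_0)$ is a homomorphism. Their main theorem [DP, Theorem 7.2] extends a result of Rudolph [R] on braids. It says that $S=\delta(\eta_1)$ satisfies
$$\pi_2(M,W,w_0)=SS^{-1}=S^{-1}S,\qquad S\cap S^{-1}=\{e\}.$$
They also gave a sufficient condition for two disks to lie in the same component of $\mathcal A$ [DP, Theorem 8.4]. Motivated by [KN], they expressed the hope that for $M=\mathbb C^n$ the components of the space of unbased analytic disks inject into those of the space of continuous disks [DP, §8]. I know of no later improvement of these results.

For closed curves, holomorphic and continuous mapping spaces have been compared in higher degrees for special targets. Examples are projective spaces [S], flag manifolds [G, BHMM] and certain blowups [DT]. Our result for disks has no hypothesis on $M$ or on the singularities of $A$.

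### New results

Let $A^\circ$ be the set of points near which $A$ is a smooth hypersurface. A disk is *transverse* if it meets $A$ only in $A^\circ$, and transversally. A *lasso* is the class in $\eta_1$ of a transverse disk meeting $A$ exactly once.

A sequence $c_1,c_2,\ldots$ in $\eta_1$ is *exhaustive* if, for every lasso $x$ and every $n$, some product $c_{n+1}\cdots c_m$ lies in $\eta_1x\eta_1$. There are only countably many lassos by Theorem 2, so such sequences exist.

In §3 we replace $\mathcal A\to\mathcal R$ by a weakly equivalent homomorphism of topological monoids, whose product induces $\star$. The following telescope is formed in that model.

**Theorem 1 (stable Oka principle).** *The natural map*
$$\operatorname{hocolim}\big(\mathcal A\xrightarrow{\star c_1}\mathcal A\xrightarrow{\star c_2}\cdots\big)\longrightarrow\operatorname{hocolim}\big(\mathcal R\xrightarrow{\star c_1}\mathcal R\xrightarrow{\star c_2}\cdots\big)\simeq\mathcal R$$
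*is a weak homotopy equivalence if and only if $(c_n)$ is exhaustive. If $A$ is an algebraic hypersurface in $\mathbb C^n$, there is a constant exhaustive sequence, given by a generic line.*

Write $C_n=c_1\cdots c_n$. For an exhaustive sequence, Theorem 1 gives the following.

1. Every element of $\pi_2(M,W,w_0)$ equals $\delta(f)\delta(C_n)^{-1}$ for some $f\in\eta_1$ and some $n$. This is the fraction theorem of [DP], with prescribed denominators.
2. $\delta(f)=\delta(g)$ if and only if $fC_n=gC_n$ for some $n$. Thus $S$ is the largest cancellative quotient of $\eta_1$.
3. For all $f\in\mathcal A$ and $k\ge1$,
$$\varinjlim_n\pi_k(\mathcal A,f\star C_n)\cong\pi_{k+2}(M,W,w_0).$$
4. If $\operatorname{codim}A\ge2$, then $\mathcal A\hookrightarrow\mathcal R$ is itself a weak equivalence.

We also compute $\eta_1$ before stabilization. Let $N$ be a tubular neighborhood of $A^\circ$ in $W\cup A^\circ$, and put $N^*=N\setminus A$. Let $Q$ be the set of homotopy classes of paths in $W$ from $w_0$ to $N^*$, with the endpoint free to move in $N^*$. This countable set is the fundamental quandle [J]. The group $G=\pi_1(W,w_0)$ acts on $Q$ by concatenation. Put $\partial[\gamma]=[\gamma\mu\gamma^{-1}]\in G$, where $\mu$ is the positive loop in the fibre of $N^*$.

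**Theorem 2.** *The lassos correspond bijectively to $Q$, and as a monoid*
$$\eta_1\cong\big\langle\,Q\ \big|\ x\,x'=(\partial x\cdot x')\,x\quad(x,x'\in Q)\,\big\rangle .$$

Finally, the injectivity hoped for in [DP] fails in every dimension.

**Theorem 3.** *Let $M=\mathbb C^n$. The following hold for $\delta$ and for its analogue for unbased disks.*

*(a) Let $A$ be a finite union of affine hyperplanes. Then $\delta$ is injective if and only if no two hyperplanes are parallel and no three contain a common affine subspace of codimension two.*

*(b) For $A=\{0,1\}\subset\mathbb C$, injectivity fails among disks that cover each point of $A$ exactly $m$ times, for every $m\ge1$.*

*(c) For $n\ge2$ and $A=\{z_1(1-z_1z_2)=0\}$, the map $\delta$ has an infinite fibre.*

By (b), stabilization cannot be replaced by requiring large intersection numbers. We claim no bound on the number of stabilizations needed.

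**Sources of ideas.** Decomposition into lassos and the relation in Theorem 2 come from [DP]; the new point there is that no other relations hold. The link between quandles and $\pi_2(M,W)$ appears in [FR]. Stable equivalence of braid factorizations is studied in [KK], and inequivalent factorizations in [O, BV]. Section 5 adapts the scanning and cutting arguments of [S, GR], and §7 follows the telescope method of [MS]. The main new steps are the weighted approximation in Lemma 4 and Proposition 11. The latter gives a homotopy equivalence where the group completion theorem would give only a homology equivalence.

## 2. Tame maps and approximation

Identify $\overline{\mathbb D}$ with $\mathbb H=\{\operatorname{Im}z\ge0\}\cup\{\infty\}$ by $\zeta=(z-i)/(z+i)$. The base point becomes $\infty$. Choose a Riemannian distance $d$ on $M$, scaled so that the function $\nu(w)=\min\{1,d(w,A)\}$ has $\nu(w_0)=1$.

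Let $\Sigma$ be a closed Jordan domain in the sphere. A continuous map $f:\Sigma\to M$ is *$\varepsilon$-tame* if it is holomorphic on $\{z\in\operatorname{int}\Sigma:\nu(f(z))<\varepsilon\}$. It is *tame* if this holds for some $\varepsilon>0$. In that case $f^{-1}(A)\cap\operatorname{int}\Sigma$ is analytic, so it is discrete unless $f(\Sigma)\subset A$.

The $\varepsilon$-tame maps form a closed set in the uniform topology. We give spaces of tame maps the direct limit topology over $\varepsilon=1/n$, and work with compactly generated spaces. So a family of tame maps over a compact space is a jointly continuous family that is $\varepsilon$-tame for one $\varepsilon$. When $\partial\Sigma$ maps into $W$, this says that $f_p(z)$ is holomorphic in $z$ on a neighborhood of $\{(p,z):f_p(z)\in A\}$.

Let $\mathcal T$ be the space of tame maps in $\mathcal R$.

We use the usual criterion for a map $X\to Y$ to be a weak equivalence: every map $D^k\to Y$ with a lift over $S^{k-1}$, $k\geq0$, can be deformed, together with that lift, until the lift extends over $D^k$.

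**Charts.** Let $K\subset\mathbb C$ be a closed disk or a finite tree, and let $f:K\to M$ be continuous and holomorphic on the interior. By Poletsky [P, Theorem 3.1], the graph of $f$ has a Stein neighborhood $U\subset\mathbb C\times M$. Embed $U$ in a Euclidean space and take a holomorphic neighborhood retraction. This gives a holomorphic map $e:U\to\mathbb C^l$ and a holomorphic map $r$ from a neighborhood of $e(U)$ to $M$, with $r(e(\zeta,w))=w$. We call $(U,e,r)$ a *chart*.

Case (a) of the next lemma is a variant of the parametric Mergelyan theorem [F, Theorem 4.3].

**Lemma 4.** *Let $\Sigma$ be $\mathbb H$ or a closed vertical half-strip in $\mathbb H$, including $\infty$. Let $P$ be a compact metric space and $f:P\times\Sigma\to M$ a continuous map. Let $K\subset P\times\Sigma$ be compact, with each fibre $K_p$ consisting of $\infty$ and finitely many rays $z+i[0,\infty)$. Assume either*

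*(a) $\omega=1$; or*

*(b) $f$ is a family in $\mathcal T$, $f^{-1}(A)\subset K$, and $\omega=\nu\circ f$.*

*Let $P_0,P_1\subset P$ be disjoint closed sets and let $0<\sigma<1$. There are a homotopy $f^t$ starting at $f$ and an open set $\Omega\supset K$ such that:*

1. *$d(f^t,f)\le\sigma\omega$, and $f^t=f$ on $P_0\times\Sigma$ and on $P\times\{\infty\}$;*
2. *on $\Omega_p$, the map $f^t_p$ is holomorphic wherever $f_p$ is;*
3. *for $p\in P_1$, the map $f^1_p$ is holomorphic on $\Omega_p\cap\operatorname{int}\Sigma$.*

In case (b), property 1 gives
$$(1-\sigma)\,\nu\circ f\le\nu\circ f^t\le(1+\sigma)\,\nu\circ f.\tag{1}$$
By property 2, $f^t$ is then a homotopy in $\mathcal T$, and it does not change the preimage of $A$.

*Proof.* Use the coordinate $\zeta$. A chart for $f_{p_*}|K_{p_*}$ contains the graph of $f_p|K_p$ for all $p$ in a compact neighborhood $P'$ of $p_*$. This persists under small perturbations of $f$.

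Choose finitely many such sets $P'$, disjoint from $P_0$. Choose continuous functions $\chi:P\to[0,1]$ supported in their interiors, so that the sets $\{\chi=1\}$ cover $P_1$. We treat them successively. By property 2, and by (1) in case (b), it suffices to treat one of them, with $P_1=\{\chi=1\}$ and arbitrarily small $\sigma$.

Put $K'=K\cap(P'\times\Sigma)$, and define $E_p(\zeta)=e(\zeta,f_p(\zeta))$ on a compact neighborhood of $K'$ in $P'\times\Sigma$. We claim that for every $\tau>0$ there is a continuous family of polynomial maps $\widetilde E_p$, $p\in P'$, with
$$\widetilde E_p(1)=E_p(1),\qquad|\widetilde E-E|\le\tau\omega\ \text{ near }K'.\tag{2}$$
These conditions are convex. By a partition of unity, it suffices to achieve them for $p$ near a given $p_*$.

In case (a), Mergelyan's theorem gives a polynomial $g$ with $|g-E_{p_*}|<\tau/2$ on $K_{p_*}$. Take $\widetilde E_p=g+E_p(1)-g(1)$.

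In case (b), let $\zeta_j$ be the finitely many points of $f_{p_*}^{-1}(A)$. Near $f_{p_*}(\zeta_j)$ choose a holomorphic function $\phi_j$ vanishing on $A$, such that $\phi_j\circ f_{p_*}$ has an isolated zero at $\zeta_j$. Locally $|\phi_j|\le C\nu$. Choose small disjoint closed disks $\Delta_j$ about the $\zeta_j$. For $p$ near $p_*$, the maps $E_p$ and $\phi_j\circ f_p$ are holomorphic near $\Delta_j$, and the latter has no zero on $\partial\Delta_j$.

Let $q_p$ be the monic polynomial whose zeros are those of the functions $\phi_j\circ f_p$ in the disks $\Delta_j$, with multiplicity. It depends continuously on $p$. For $p$ near $p_*$ we have
$$|q_p|\le C'\,\nu\circ f_p .$$
Indeed, $(\phi_j\circ f_p)/q_p$ is jointly continuous and nonzero on $\Delta_j$, while $\nu\circ f_p$ is bounded below outside the disks.

Write $E_p=s_p+q_ph_p$, where $s_p$ is the Hermite interpolation polynomial at the zeros of $q_p$. By Cauchy's formula, $s$ and $h$ are jointly continuous. The argument of case (a) gives polynomials $\widetilde h_p$ with $\widetilde h_p(1)=h_p(1)$ and $|\widetilde h-h|\le\tau/C'$ near $K'$, for $p$ near $p_*$. Then $\widetilde E=s+q\widetilde h$ satisfies (2).

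Finally, take a cutoff function $\theta$ equal to $1$ near $K'$ and supported where (2) holds. Put
$$f^t=r\big(E+t\chi\theta(\widetilde E-E)\big),$$
and put $f^t=f$ elsewhere. Since $r$ is locally Lipschitz, property 1 holds for small $\tau$. Properties 2 and 3 hold near $K$, because $\chi\theta$ depends only on $p$ there. ∎

## 3. A monoid model

**Proposition 5.** *The inclusion $\mathcal A\to\mathcal T$ is a weak equivalence. Every transverse disk in $\mathcal T$ can be joined to $\mathcal A$ through transverse disks.*

*Proof.* Let $f:(D^k,S^{k-1})\to(\mathcal T,\mathcal A)$. We may assume $f_p\in\mathcal A$ for $|p|\ge1/2$. Put $Z_p=f_p^{-1}(A)$ and
$$K_p=\{\infty\}\cup\big(Z_p+i[0,\infty)\big).$$
These are the fibres of a compact set $K$. Apply Lemma 4(b) with $P_0=S^{k-1}$ and $P_1=\{|p|\le1/2\}$. We may now assume that every $f_p$ is holomorphic at the interior points of $\mathbb H$ lying in $\Omega_p$, where $\Omega\supset K$ is open.

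For $(p,x)\in D^k\times\mathbb R$, consider the numbers $s\ge0$ such that
$$(x+i[0,s])\cap Z_p=\emptyset,\qquad x+i[s,\infty]\subset\Omega_p .$$
They form an interval. It is nonempty: take $s$ slightly below the lowest point of $Z_p$ on this vertical line, or take $s$ large if there is no such point. Both conditions are open in $(p,x)$. A partition of unity therefore gives a continuous choice $s=\rho(p,x)$.

For $0\le t\le1$, let $\varphi_{p,t}$ be the conformal map of $\mathbb H$ onto the closed Jordan domain
$$\{x+iy:y\ge t\rho(p,x)\}\cup\{\infty\}$$
that fixes $\infty$ and sends $i$ to $i+it\rho(p,0)$. In the coordinate $\zeta$, the parametrized boundary curves vary continuously in the uniform norm. By Radó's theorem [Po, Theorem 2.11], so do the maps $\varphi_{p,t}$.

The boundary curves avoid $Z_p$, so $f_p\circ\varphi_{p,t}$ is a homotopy in $\mathcal T$. It starts at $f_p$, keeps analytic disks analytic, and ends in $\mathcal A$.

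Transversality at a point of $A^\circ$ means that $\nu\circ f$ vanishes to exactly first order. By (1), the whole deformation preserves it. ∎

Let
$$\mathcal F=\{\gamma:[0,\infty]\to M\ \text{continuous}:\ \gamma(0)\in W,\ \gamma(\infty)=w_0\},$$
based at the constant path $*$. A path $f:[u,v]\to\mathcal F$ defines a map $x+iy\mapsto f(x)(y)$ on a half-strip. We call the path tame if this map is tame. Paths of length zero count as tame.

Let $\Lambda$ be the monoid of Moore loops $f:[0,a]\to\mathcal F$ at $*$, under concatenation. Let $\mathcal L$ be the monoid of tame loops, with the direct limit topology. Extension by the constant $w_0$ gives a commutative diagram
$$\begin{array}{ccccc}\mathcal A&\longrightarrow&\mathcal T&\longleftarrow&\mathcal L\\ \downarrow&&\downarrow&&\downarrow\\ \mathcal R&=&\mathcal R&\longleftarrow&\Lambda .\end{array}$$

**Lemma 6.** *The horizontal maps are weak equivalences.*

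*Proof.* Take a family over $D^k$ in $\mathcal T$, lifted to $\mathcal L$ over $S^{k-1}$. Choose $R$ greater than all the loop lengths, with $\nu(f_p(z))>1/2$ for $|z|\ge R$.

Choose a homotopy $\kappa_t$ of odd nondecreasing self-maps of $[-\infty,\infty]$ that starts at the identity and is the identity on $[-R,R]$. Require $|\kappa_t(s)|\ge|s|$ and $\kappa_1(R+1)=\infty$. Precompose the family with $x+iy\mapsto\kappa_t(x)+i\kappa_t(y)$. This preserves tameness and the lift.

Now translate to the right by $R+1$, while increasing all lengths linearly to $2R+2$. The lift then extends over $D^k$. The same proof applies to $\Lambda\to\mathcal R$. ∎

## 4. Proof of Theorem 2

A superscript "tr" denotes the subspace of transverse disks.

**Lemma 7.** *The map $\pi_0\mathcal A^{\rm tr}\to\pi_0\mathcal A$ is bijective. The same holds for unbased disks.*

*Proof.* Take a chart for $f\in\mathcal A$, and write $E_g(\zeta)=e(\zeta,g(\zeta))$ for $g$ near $f$. For small $v\in\mathbb C^l$ and $\zeta\in\mathbb D$, the map $(v,\zeta)\mapsto r(E_f(\zeta)+(\zeta-1)v)$ is a submersion. The strata of $A\setminus A^\circ$ have real codimension at least four. By parametric transversality, almost every small $v$ gives a transverse disk. So transverse disks are dense.

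Let $g_0,g_1$ be transverse and sufficiently close to $f$. Then
$$g_s=r\big((1-s)E_{g_0}+sE_{g_1}\big),\qquad s\in\mathbb C,\ |s|<2,$$
is a family in $\mathcal A$. Transversality fails at $(s,\zeta)$ exactly when $g_s(\zeta)\in A\setminus A^\circ$, or when $g_s(\zeta)\in A$ and $g_s'(\zeta)$ lies in the Zariski tangent space of $A$. These conditions define an analytic set. It is proper over $\{|s|<2\}$ because the boundaries lie in $W$.

By Remmert's proper mapping theorem, its image is analytic. The image omits $0$ and $1$, so it is discrete, and we can join $0$ to $1$ in its complement. Hence $g_0$ and $g_1$ are joined in $\mathcal A^{\rm tr}$.

The same interpolation joins any two sufficiently close disks in $\mathcal A$, so density gives surjectivity. For injectivity, cover a path by finitely many neighborhoods as above and choose transverse disks in consecutive overlaps. The unbased proof is identical. ∎

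By Proposition 5, the first map in $\pi_0\mathcal A^{\rm tr}\to\pi_0\mathcal T^{\rm tr}\to\pi_0\mathcal T$ is onto, and with Lemma 7 the composite is bijective. Thus $\eta_1=\pi_0\mathcal T^{\rm tr}$.

**The word of a disk.** Let $f\in\mathcal T^{\rm tr}$ meet $A$ at $\zeta_1,\dots,\zeta_m$. Choose arcs $\alpha_j$ from $1$ to $\zeta_j$, disjoint except at $1$. Order them so that the product of the corresponding loops is the boundary loop. The path $f\circ\alpha_j$, stopped just before its end, defines $x_j\in Q$.

By Artin's description of the braid group, any two such arc systems are related by isotopy and by Hurwitz moves and their inverses. A Hurwitz move changes $(x_j,x_{j+1})$ to $(\partial x_j\cdot x_{j+1},x_j)$. So $w(f)=x_1\cdots x_m$ is a well-defined element of the monoid in Theorem 2. Along a path in $\mathcal T^{\rm tr}$ the intersection points move continuously without collisions, and the arcs can be carried along. Hence $w$ is defined on $\eta_1$.

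Concatenation in $\mathcal L$ concatenates words. So does the product $\star$ of [DP]. Indeed, that product is represented by a close holomorphic approximation of a map on two tangent disks, and the arcs can be drawn in these two disks. Once $w$ is shown to be bijective, the two products therefore agree on $\eta_1$.

**Surjectivity.** Represent $x\in Q$ by a path ending at $\phi(1/2)$. Here $\phi:\{|\zeta|\le1/2\}\to N$ is a small holomorphic disk meeting $A$ only at $\phi(0)$, transversally. The disk and the path define a map on $\{|\zeta|\le1/2\}\cup[1/2,1]$. Compose it with a retraction of $\mathbb C$ onto this set that sends only $0$ to $0$. We obtain a continuous map
$$\lambda_x:\mathbb C\to M,\qquad\lambda_x(1)=w_0,\qquad\lambda_x^{-1}(A)=\{0\},\tag{3}$$
holomorphic near $0$. Its restriction to $\overline{\mathbb D}$ has word $x$. Products give all words.

**Injectivity.** Suppose $w(f)=w(g)$. Every Hurwitz move is realized by a change of arcs, so $f$ and $g$ have arc systems giving the same tuple. Move the intersection points of $g$ along a suitable braid, by an isotopy that fixes the boundary and is a translation near each of these points. We may then assume that $f$ and $g$ have the same points $\zeta_j$, and the same tuple for one system $(\alpha_j)$. Take the arcs straight near their ends.

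For each $j$, the truncated paths $f\circ\alpha_j$ and $g\circ\alpha_j$ are homotopic, with the endpoint tracing a path $n_t$ in $N^*$. Join the germs of $f$ and $g$ at $\zeta_j$ by transverse holomorphic germs $\phi_t$ whose centers follow the projection of $n_t$ to $A^\circ$, up to homotopy. This is possible chart by chart: transverse germs deform to their linear parts, and the transverse linear germs form a connected set.

Choose a small disk $\Delta_j$ about $\zeta_j$ with $\phi_t(\Delta_j\setminus\{\zeta_j\})\subset N^*$ for all $t$. Truncate $\alpha_j$ at $\zeta_j'\in\partial\Delta_j$. The paths $\phi_t(\zeta'_j)$ and $n_t$ are homotopic in $N$, so in $N^*$ they differ by a multiple of the fibre loop. Remove this difference by precomposing $\phi_t$ with a suitable number of full rotations of $\Delta_j$.

We now have a homotopy from $f$ to $g$ on $T=\{1\}\cup\bigcup_j(\alpha_j\cup\Delta_j)$. It has values in $W$ away from the points $\zeta_j$. The set $T\setminus\bigcup\operatorname{int}\Delta_j$ is a deformation retract of $\overline{\mathbb D}\setminus\bigcup\operatorname{int}\Delta_j$. So the homotopy extends to one from $f$ to $g$ with values in $W$ outside the $\Delta_j$. This is a path in $\mathcal T^{\rm tr}$. ∎

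## 5. The classifying space of $\mathcal L$

We use fat realizations $\|\cdot\|$ of nerves. A levelwise weak equivalence induces a weak equivalence of fat realizations [ER, Theorem 2.2]. Put $B\mathcal L=\|\mathcal L^\bullet\|$ and define
$$\operatorname{ev}:B\mathcal L\to\mathcal F,\qquad(f_1,\dots,f_m;t_0,\dots,t_m)\mapsto(f_1\cdots f_m)\Big(\sum_jt_ja_j\Big),$$
where $a_j$ is the length of $f_1\cdots f_j$ and $a_0=0$.

**Proposition 8.** *The map $\operatorname{ev}$ is a weak equivalence.*

Let $\Psi$ be the space of all tame paths $f:[u,v]\to\mathcal F$ with $u<v$.

**Lemma 9.** *Evaluation at the midpoint, $\Psi\to\mathcal F$, is a weak equivalence.*

*Proof.* Let $\gamma:D^k\to\mathcal F$ have a lift over $S^{k-1}$. Reparametrize $D^k$, and translate and shrink the intervals. We may then assume that there are $\varepsilon$-tame lifts $f_p:[-b,b]\to\mathcal F$ for all $|p|\ge1/2$. Extend them to a continuous family over $D^k$ with $f_p(0)=\gamma_p$. This is possible because the set where $f$ is prescribed is a retract of $D^k\times[-b,b]$.

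Apply Lemma 4(a) with $K_p=i[0,\infty]$, $P_0=S^{k-1}$ and $P_1=\{|p|\le1/2\}$. Take $\sigma<\varepsilon/2$ so small that the real segment still maps into $W$. For small $b'$, the half-strip over $[-b',b']$ lies in every $\Omega_p$, and all $f^1_p$ are $\varepsilon/2$-tame on it. These restrictions lift $f^1_p(0)$. Over $S^{k-1}$ they are restrictions of the original lifts, and $f^t_p(0)$ is the required deformation of $\gamma$. ∎

*Proof of Proposition 8.* Let $\mathcal F_0\subset\mathcal F$ be the open set of paths lying in $W$. It contracts to $*$, keeping $*$ fixed. Call $a$ a *cut* of a path $f$ if $f(a)\in\mathcal F_0$.

Let $\mathcal C_\bullet$ be the nerve of the category whose objects are the points of $\mathcal F_0$ and whose morphisms are tame Moore paths in $\mathcal F$. Let $\Psi_m$ consist of paths $f\in\Psi$ with cuts $u<a_0\le\dots\le a_m<v$. There are maps
$$B\mathcal L\longrightarrow\|\mathcal C_\bullet\|\longleftarrow\|\Psi_\bullet\|\longrightarrow\Psi .$$
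The middle map restricts $f$ to $[a_0,a_m]$ and translates. We show that all three are weak equivalences.

*First map.* Let $\beta_\gamma:[0,1]\to\mathcal F_0$ be the contracting path from $\gamma$ to $*$. Replace each morphism $f:\gamma\to\gamma'$ by
$$(\beta_\gamma|_{[0,t]})^{-1}\,f\,(\beta_{\gamma'}|_{[0,t]}),$$
and each object $\gamma$ by $\beta_\gamma(t)$. The added pieces avoid $A$, so tameness is preserved. This deforms $\mathcal C_m$ into $\mathcal L^m$, keeping $\mathcal L^m$ inside itself.

*Second map.* The map $\Psi_m\to\mathcal C_m$ has a section, which adds constant paths at both ends. For a compact family in $\Psi_m$, there is $b>0$ such that the collars $[a_0-b,a_0]$ and $[a_m,a_m+b]$ consist of cuts. Shrink the domain to $[a_0-b,a_m+b]$ and contract the collar paths to constants. Then adjust their lengths and translate. This deforms the family to the section without changing its image in $\mathcal C_m$. So $\Psi_m\to\mathcal C_m$ is a weak equivalence.

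*Third map.* For $f\in\Psi$, the preimage of $A$ in the open half-strip is countable, so interior cuts exist. Hence the open sets $O_b=\{f:b\text{ is an interior cut}\}$ cover $\Psi$.

Over an open set $O\subset O_b$, the space $\Psi_\bullet$ is the nerve of the topological poset of pairs $(f,a)$, where $a$ is an interior cut of $f$. The natural transformations
$$(f,a)\le(f,\max\{a,b\})\ge(f,b)$$
show that its realization maps to $O$ by a homotopy equivalence. This applies to all finite intersections of the sets $O_b$. The local-to-global principle for weak equivalences [tD, §6.7] gives the claim.

Finally, the formula for $\operatorname{ev}$ also defines a map on $\|\mathcal C_\bullet\|$. Its pullback to $\|\Psi_\bullet\|$ evaluates $f$ at $\sum t_ja_j$. This is homotopic to evaluation at the midpoint, so Lemma 9 completes the proof. ∎

## 6. Moving a lasso past a family

We first consider the model target $\mathbb C$, with $A=\{0\}$ and $w_0=1$.

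Let $\Sigma\subset\mathbb C$ be a closed Jordan domain. Let $I_1,I_2$ be open boundary arcs with disjoint closures, and put $J=\partial\Sigma\setminus(I_1\cup I_2)$. Let $\mathcal X(\Sigma;d_1,d_2)$ be the space of tame maps $u:\Sigma\to\mathbb C$ that equal $1$ on $J$, have no boundary zeros, and have winding number $d_j$ along $I_j$.

**Lemma 10.** *If $\mathcal X(\Sigma;d_1,d_2)$ is nonempty, it is weakly contractible.*

*Proof.* Take a family $u_p$, $p\in S^k$. Let $q_p$ be the monic polynomial with the same zeros as $u_p$. Its degree is $d_1+d_2$. Symmetric powers of an open disk are contractible, so $q$ extends over $D^{k+1}$ with all zeros in $\operatorname{int}\Sigma$.

Write $J=J_0\sqcup J_1$, with $I_1$ running from $J_0$ to $J_1$. Choose a continuous branch $L$ of $-\log q$ on $D^{k+1}\times(J\cup I_1)$. For $p\in S^k$, write $u_p=q_pe^{v_p}$ with $v_p=L_p$ on $J_0$. Then $v_p=L_p+2\pi id_1$ on $J_1$.

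By Tietze's theorem, there is a continuous function $v'$ on $D^{k+1}\times\Sigma$ given by these two formulas on $J_0$ and $J_1$, and vanishing near the zeros of $q$. The homotopy $qe^{(1-t)v+tv'}$ stays in $\mathcal X(\Sigma;d_1,d_2)$. It ends at a family that extends over $D^{k+1}$. ∎

Fix a tame map $y_0:\mathbb H\to\mathbb C$ that equals $1$ outside the square $[0,1]^2$ and has just one zero, which is simple and interior. It has winding number $1$ along $[0,1]$. For $x\in Q$, let $\lambda=\lambda_x$ be as in (3). Then $y=\lambda\circ y_0\in\mathcal L$ is a loop of length one representing the lasso $x$. Left multiplication by $y$ identifies $\mathcal L$ with the subspace $y\mathcal L$.

**Proposition 11.** *For every $f:(D^k,S^{k-1})\to(\mathcal L,y\mathcal L)$, the family $f_py$ is homotopic, as a map of pairs, to a family in $y\mathcal L$.*

*Proof.* Let $e_s$ be the constant loop of length $s$, and put
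$$Y=\{e_syg:0\le s\le2,\ g\in\mathcal L\}\cong[0,2]\times\mathcal L .$$
It deformation retracts onto $y\mathcal L$. So it suffices to deform $e_2f_py$ into $Y$ as a map to the pair $(\mathcal L,Y)$.

Append constant loops, and reparametrize vertically at large heights as in Lemma 6. Both operations preserve $y\mathcal L$. We may thus assume that all $f_p$ have the same length $a>1$ and equal $w_0$ for $\operatorname{Im}z\ge h$, where $h>1$. Put
$$R=[-2,a+1]\times[0,h+1],\qquad B_j=[j,a]\times[0,h],\qquad\Sigma_j=\overline{R\setminus B_j}\quad(j=0,1),$$
and $\Sigma_2=\Sigma_1\cap\{\operatorname{Re}z\ge-1\}$. Each $\Sigma_j$ is an arch with two feet on the real axis. Take its left and right feet as $I_1$ and $I_2$. Extend functions on an arch by $1$ to the rest of $\mathbb H$.

Define
$$\xi(z)=\exp\big(2\pi i\min\{1,\operatorname{dist}(z,B_0)\}\big),\qquad u_0(z)=y_0(z-a),\qquad u_1(z)=y_0(z+2)\,\xi(z).$$
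The function $\xi$ has winding number $-1$ on $[-1,0]$ and $1$ on $[a,a+1]$. Thus $u_0$ and $u_1$ both lie in $\mathcal X(\Sigma_0;0,1)$. By Lemma 10 they are joined by a path $u_t$.

Let $H_t(p)\in\mathcal L$ be the loop, parametrized by $[-2,a+1]$, that equals $f_p$ on $B_0$ and $\lambda\circ u_t$ elsewhere. Then
$$H_0(p)=e_2f_py,\qquad H_1(p)\in y\mathcal L\qquad\text{for all }p\in D^k.$$
It remains to correct $H$ over $S^{k-1}$, where it may leave $Y$.

For $p\in S^{k-1}$ the loop $f_p$ begins with $y$. So $H_t(p)$ equals $f_p$ on $B_1$ and $\lambda\circ v_t$ elsewhere, where $v_t(z)=y_0(z)u_t(z)$. This is a path in $\mathcal X(\Sigma_1;1,1)$, and it does not depend on $p$.

We construct another path $v'_t$ with the same endpoints, in two stages.

- First use $y_0(z+2t)u_0(z)$, $0\le t\le1$, which slides the left copy of $y_0$ to $[-2,-1]$.
- Then use $y_0(z+2)u'_t(z)$, where $u'_t$ is a path from $u_0$ to $y_0\xi$ in $\mathcal X(\Sigma_2;0,1)$. Such a path exists by Lemma 10.

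The loops $H'_t(p)$ obtained by using $v'_t$ in place of $v_t$ all lie in $Y$.

By Lemma 10, $\mathcal X(\Sigma_1;1,1)$ is simply connected. Hence $v$ and $v'$ are homotopic with fixed endpoints. So $H$ and $H'$ are homotopic on $S^{k-1}\times[0,1]$, relative to $t=0,1$. By the homotopy extension property we can change $H$, keeping $H_0$ and $H_1$ fixed, so that it equals $H'$ over $S^{k-1}$. This is the required homotopy of pairs. ∎

## 7. Proof of Theorem 1

Represent the $c_n$ by elements of $\mathcal L$. Let $\mathcal L_\infty$ and $\Lambda_\infty$ be the telescopes of right multiplication by them. We must decide when $\mathcal L_\infty\to\Lambda_\infty$ is a weak equivalence. Note that $\Lambda_\infty\simeq\Lambda$, since loops have homotopy inverses.

**Sufficiency.** Let $(c_n)$ be exhaustive. We first show that $\mathcal L$ acts on $\mathcal L_\infty$, from the left, by weak equivalences. By Theorem 2 it suffices to treat the elements $y$ of §6.

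A map $(D^k,S^{k-1})\to(\mathcal L_\infty,y\mathcal L_\infty)$ can be pushed into a single stage $n$ of the telescope. There it is a family $f_p$ in $(\mathcal L,y\mathcal L)$. For some $m$, the loop $c_{n+1}\cdots c_m$ is joined in $\mathcal L$ to a product $c'yc''$. At stage $m$, our family is therefore homotopic as a map of pairs to $f_pc'yc''$. Proposition 11, applied to $f_pc'$, deforms this into $y\mathcal L$. So $y$ acts by a weak equivalence.

Form the bar construction $E=\|\mathcal L^\bullet\times\mathcal L_\infty\|$. It is a telescope of copies of the contractible space $\|\mathcal L^\bullet\times\mathcal L\|$, so it is weakly contractible. When a monoid acts by weak equivalences, the fibre of its bar construction over the classifying space is weakly equivalent to the homotopy fibre [ER, Theorem 2.12]. Thus $\mathcal L_\infty$ is the homotopy fibre of $E\to B\mathcal L$.

Let $\Pi$ be the contractible space of Moore paths in $\mathcal F$ ending at $*$, and let $\Pi_\infty$ be its telescope under the $c_n$. Evaluation at the initial point, $\Pi\to\mathcal F$, is a fibration with fibre $\Lambda$. Each finite telescope deformation retracts fibrewise onto its last stage. So $\Pi_\infty\to\mathcal F$ has homotopy fibre $\Lambda_\infty$.

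Send $(f_1,\dots,f_m,g;t_0,\dots,t_m)$ to the part of the path $f_1\cdots f_mg$ after time $\sum t_ja_j$. This respects the face maps and right multiplication, and gives a commutative square
$$\begin{array}{ccc}E&\longrightarrow&\Pi_\infty\\ \downarrow&&\downarrow\\ B\mathcal L&\xrightarrow{\ \operatorname{ev}\ }&\mathcal F .\end{array}$$
Both upper spaces are weakly contractible, and the lower map is a weak equivalence by Proposition 8. Hence the map on homotopy fibres, which is $\mathcal L_\infty\to\Lambda_\infty$, is a weak equivalence.

**Necessity.** On $\pi_0$, the map sends a class $f$ at stage $n$ to $\delta(f)\delta(C_n)^{-1}$. Suppose it is bijective, and fix a lasso $x$ and an index $n$. Surjectivity gives
$$\delta(x)^{-1}\delta(C_n)^{-1}=\delta(f)\delta(C_m)^{-1}$$
for some $f$ and $m>n$. That is, $\delta(xf)=\delta(c_{n+1}\cdots c_m)$. Injectivity then gives $xfc_{m+1}\cdots c_l=c_{n+1}\cdots c_l$ for some $l$. So the sequence is exhaustive.

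**Algebraic hypersurfaces.** Let $c=x_1\cdots x_m$ be the word of a large disk in a generic line, joined to $w_0$ by a path in $W$. The line meets every irreducible component of $A$, so every $G$-orbit in $Q$ contains some $x_j$. By the Zariski–Lefschetz theorem [HL], the elements $\partial x_j$ generate $G$.

The relations of Theorem 2 give $x\eta_1=\eta_1x$ for $x\in Q$. So a lasso occurring as a factor of a word can be moved unchanged to either end. Let $Q'$ be the set of lassos occurring as factors of powers of $c$. If $x,x'\in Q'$, then both
$$xx'=(\partial x\cdot x')\,x\qquad\text{and}\qquad x'x=x\,\big((\partial x)^{-1}\cdot x'\big)$$
are factors of a power of $c$. Thus $Q'$ contains the $x_j$ and is $G$-invariant. Hence $Q'=Q$, and the sequence $c,c,\ldots$ is exhaustive. ∎

## 8. Proof of Theorem 3

Here $\pi_2(M,W,w_0)=G$ and $\delta(x_1\cdots x_m)=\partial x_1\cdots\partial x_m$. Components of the space of unbased continuous disks correspond to conjugacy classes in $G$.

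**(a), sufficiency.** Suppose the $s$ hyperplanes $H_j$ satisfy the stated condition. Then $G=\mathbb Z^s$, with the meridians as a basis. For $n=1$ this is clear, since $s\le1$. For $n\ge2$, a generic plane section has the same fundamental group [HL]. It is an arrangement of lines in general position, whose group is free abelian on the meridians [H].

The part of $N^*$ over $H_j$ is connected and contains a meridian of $H_j$. Near a generic point of $H_j\cap H_k$ it also contains a meridian of $H_k$. So its fundamental group maps onto $G$, and $Q$ has exactly one element for each hyperplane. By Theorem 2, $\eta_1=\mathbb N_0^s$, which injects into $G$. Every component of unbased analytic disks contains a based disk [DP, Theorem 5.8], so the unbased map is injective too.

**(a), necessity, and (b).** Two parallel hyperplanes give an affine function $W\to\mathbb C\setminus\{0,1\}$. Three hyperplanes in a pencil give a quotient of affine functions with the same target.

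In both cases the induced map from $G$ to the free group $F(a,b)$ is onto. Indeed, the complement of the two or three hyperplanes is a product with factor $\mathbb C\setminus\{0,1\}$, and $G$ surjects onto its fundamental group. Meridians of two of the hyperplanes map to conjugates of $a$ and $b$. Using the $G$-action, choose $x,x'\in Q$ such that $\alpha=\partial x$ maps to $a$ and $\beta=\partial x'$ maps to $b$.

Consider the words
$$U=(\alpha^{-1}\cdot x')\,(\beta^{-1}\cdot x),\qquad V=(\alpha^{-1}\beta\cdot x)\,x'.$$
They are suggested by Milnor's plane curve bounding two different immersed disks. We have
$$\delta(U)=\alpha^{-1}\beta\alpha\beta^{-1}\alpha\beta=\delta(V).$$

Map $F(a,b)$ to the affine group of $\mathbb C$ by $a(t)=2t$ and $b(t)=2t-1$. For a transverse disk $f$, consider the image of $\pi_1(\overline{\mathbb D}\setminus f^{-1}(A))$ in this group. Its conjugacy class is constant along paths of unbased transverse disks. By Lemma 7 it is an invariant of the unbased component.

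For $U^m$, the image is generated by $a^{-1}ba$ and $b^{-1}ab$. Both fix $1/2$, so it is abelian. For $V^m$, it is generated by dilations of ratio $2$ with the distinct fixed points $-1/2$ and $1$, so it is not abelian. Thus $U^m$ and $V^m$ lie in different unbased components and have the same image under $\delta$. This proves necessity in (a), and also (b).

**(c).** The functions $z_1,\ 1-z_1z_2,\ z_3,\dots,z_n$ identify $W$ with $(\mathbb C^*)^2\times\mathbb C^{n-2}$. By [DP, Theorem 5.4] we may take $w_0=(1,0,\dots,0)$. For $k\ge0$ put
$$f_k(\zeta)=\Big(\zeta(2\zeta-1),\ \frac{1-e^{4\pi ik\zeta}}{\zeta(2\zeta-1)},\ 0,\dots,0\Big).$$
These disks lie in $\mathcal A$, and all have boundary class $(2,0)\in\mathbb Z^2=G$.

Let $g=(g_1,\dots,g_n)$ be any analytic disk, based or not, with this boundary class. By the argument principle, $g_1$ has two zeros $\zeta_1,\zeta_2$, counted with multiplicity, and $1-g_1g_2=e^\ell$ for a holomorphic function $\ell$. The number
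$$\frac{|\ell(\zeta_1)-\ell(\zeta_2)|}{2\pi}$$
is an integer that depends continuously on $g$. For $f_k$ it equals $k$. So the disks $f_k$ lie in pairwise different components. ∎

## References

- [BHMM] C. Boyer, J. Hurtubise, B. Mann, R. J. Milgram, *The topology of the space of rational maps into generalized flag manifolds*, Acta Math. 173 (1994).
- [BV] R. İ. Baykur, J. Van Horn-Morris, *Fillings of genus-1 open books and 4-braids*, arXiv:1604.02945.
- [DP] D. Dharmasena, E. A. Poletsky, *Fundamental group and analytic disks*, arXiv:1708.04530.
- [DT] R. Das, P. Tosteson, *Homology of spaces of curves on blowups*, arXiv:2405.12968.
- [ER] J. Ebert, O. Randal-Williams, *Semi-simplicial spaces*, arXiv:1705.03774.
- [F] F. Forstnerič, *Immersions of open Riemann surfaces into the Riemann sphere*, arXiv:1910.06221.
- [FR] R. Fenn, C. Rourke, *Racks and links in codimension two*, J. Knot Theory Ramifications 1 (1992).
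- [G] J. Gravesen, *On the topology of spaces of holomorphic maps*, Acta Math. 162 (1989).
- [GR] S. Galatius, O. Randal-Williams, *Monoids of moduli spaces of manifolds*, Geom. Topol. 14 (2010).
- [H] A. Hattori, *Topology of $\mathbb C^n$ minus a finite number of affine hyperplanes in general position*, J. Fac. Sci. Univ. Tokyo 22 (1975).
- [HL] H. Hamm, Lê Dũng Tráng, *Un théorème de Zariski du type de Lefschetz*, Ann. Sci. École Norm. Sup. 6 (1973).
- [J] D. Joyce, *A classifying invariant of knots, the knot quandle*, J. Pure Appl. Algebra 23 (1982).
- [KK] V. Kharlamov, Vik. Kulikov, *On braid monodromy factorizations*, Izv. Math. 67 (2003).
- [KN] J. Kollár, A. Némethi, *Holomorphic arcs on singularities*, Invent. Math. 200 (2015).
- [MS] D. McDuff, G. Segal, *Homology fibrations and the "group-completion" theorem*, Invent. Math. 31 (1976).
- [O] S. Orevkov, *On the Hurwitz action on quasipositive factorizations of 3-braids*, arXiv:1409.4726.
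- [P] E. A. Poletsky, *Stein neighborhoods of graphs of holomorphic mappings*, arXiv:1107.5034.
- [Po] Ch. Pommerenke, *Boundary Behaviour of Conformal Maps*, Springer, 1992.
- [R] L. Rudolph, *Algebraic functions and closed braids*, Topology 22 (1983).
- [S] G. Segal, *The topology of spaces of rational functions*, Acta Math. 143 (1979).
- [tD] T. tom Dieck, *Algebraic Topology*, EMS, 2008.
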